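# Exact line shapes, thresholds, and complete inversion in the interference-induced splitting of resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the steady state of a coherently driven Y-type atom whose spontaneous decay channels interfere. For the symmetric atom we obtain the excited-level line shape at arbitrary field strengths, level separation, and degree of interference, together with a necessary and sufficient condition for its splitting. An explicit line shape is also derived for any number of nearly degenerate excited levels. Interference can split the resonance at every ratio of the upper and lower decay rates, and it can produce subnatural peaks whose height approaches unity. We also prove that a Y-type atom can be brought arbitrarily close to complete steady state inversion if and only if its two upper dipole moments are parallel or antiparallel.

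## I. Introduction

Atomic transitions that radiate into the same vacuum modes do not decay independently. Agarwal showed that their interference can trap population in the excited levels of a V-type atom [1]. In the driven V system it gives rise to fluorescence quenching [2], macroscopic dark periods [3], and ultranarrow spectral lines [4]; see Ref. [5] for a review. Antón *et al.* found high population inversion in an atom with three excited states [6], and Hou *et al.* studied two-photon absorption in the Y configuration [7].

The closest work to ours is that of Arun [8], who discovered that interference splits the two-photon resonance in the excited populations of a Y-type atom. The splitting was found numerically, for parallel dipoles and upper levels decaying at least about as fast as the intermediate level. An analytical line shape was given for equal decay rates, equal and very large Rabi frequencies, and nearly degenerate levels. A later paper treated squeezing in the same system [9]. Related four-level chains show interacting dark resonances [10] and three-photon population trapping [11], and the four-level ladder has been solved perturbatively in one of its fields [12]. To our knowledge, the conditions under which the splitting occurs have not been determined.

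Here we obtain the following results.

1. We give the exact line shape and splitting criterion for a parameter family that contains every population resonance plotted in Ref. [8]. We also give an explicit line shape for $N$ nearly degenerate excited levels.
2. In the strong-field regime of Ref. [8], the line splits exactly when the ratio of the lower to the upper decay rate is below $2.97\ldots$.
3. With other driving fields, interference induces splitting at every decay ratio. It can also do so for every nonzero degree of interference.
4. The two peaks can be arbitrarily narrow, with height arbitrarily close to one, in fields that leave the atom almost unexcited without interference.
5. Complete inversion can be approached if and only if the interference is maximal.

Section II introduces the model, and Sec. III derives the steady state populations. The splitting is analyzed in Sec. IV and the inversion in Sec. V. Section VI contains a summary.

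## II. The driven atom and its density matrix equations

The atom has a ground state $|g\rangle$, an intermediate state $|e\rangle$, and excited states $|j\rangle$, $j=1,\dots,N$. The decays $|j\rangle\to|e\rangle$ and $|e\rangle\to|g\rangle$ have rates $2\gamma_j$ and $2\kappa$. In the rotating frame, with $\hbar=1$,

$$H=\sum_j (x+w_j)|j\rangle\langle j|+\Delta|e\rangle\langle e|+\big(A|s\rangle\langle e|+B|e\rangle\langle g|+\text{H.c.}\big).\tag{1}$$

The upper Rabi frequencies $\Omega_j$ define the normalized state $|s\rangle$ through $A|s\rangle=\sum_j\Omega_j|j\rangle$. The level offsets $w_j$ are distinct and satisfy $\sum_j\Omega_j^2w_j=0$, so that $x$ is the two-photon detuning. We take $A,B,\kappa,\gamma_j>0$ and write $z=x^2$. The master equation is

$$\dot\rho=-i(K\rho-\rho K^\dagger)+2\,\mathrm{Tr}(\hat\Gamma\rho)|e\rangle\langle e|+2\kappa\rho_{ee}|g\rangle\langle g|,\tag{2}$$

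where $K=H-iR$, $R=\hat\Gamma+\kappa|e\rangle\langle e|$, and $\hat\Gamma_{jk}=p_{jk}\sqrt{\gamma_j\gamma_k}$. Here $p_{jk}$ is the cosine of the angle between two dipole moments.

For $N=2$ this is the model of Ref. [8], with $p=p_{12}$, $\kappa=\gamma_3$, $B=\Omega_3$, $\Delta=\Delta_b$, and level separation $W=w_1-w_2$. We study the total excited population $P=\sum_j\rho_{jj}$ in two settings.

*Parallel dipoles.* Here $N$, $\gamma_j$, $w_j$, and $\Delta$ are arbitrary, $p_{jk}=1$, and $\Omega_j\propto\sqrt{\gamma_j}$. Then $\hat\Gamma=\Gamma|s\rangle\langle s|$ with $\Gamma=\sum_j\gamma_j$.

*Symmetric atom.* Here $N=2$, $\gamma_1=\gamma_2=\gamma$, $\Omega_1=\Omega_2$, $\Delta=0$, and $0\le p\le1$. As in Refs. [4,8], we use the states $|s\rangle,|a\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$. We put

$$V=W/2,\qquad \Gamma=\gamma(1+p),\qquad \eta=\gamma(1-p).$$

The stationary equations of the symmetric atom are

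$$i\kappa\rho_{ge}=B(\rho_{ee}-\rho_{gg})-A\rho_{gs},\tag{3a}$$
$$[x+i(\kappa+\Gamma)]\rho_{es}=B\rho_{gs}+A(\rho_{ss}-\rho_{ee})-V\rho_{ea},\tag{3b}$$
$$2i\gamma\rho_{sa}=A\rho_{ea}+V(\rho_{aa}-\rho_{ss}),\tag{3c}$$
$$(x+i\Gamma)\rho_{gs}=B\rho_{es}-A\rho_{ge}-V\rho_{ga},\tag{3d}$$
$$[x+i(\kappa+\eta)]\rho_{ea}=B\rho_{ga}+A\rho_{sa}-V\rho_{es},\tag{3e}$$
$$(x+i\eta)\rho_{ga}=B\rho_{ea}-V\rho_{gs},\tag{3f}$$

together with the population balances

$$B\,\mathrm{Im}\rho_{ge}=\kappa\rho_{ee},\qquad A\,\mathrm{Im}\rho_{es}=\Gamma\rho_{ss}+\eta\rho_{aa},\qquad V\,\mathrm{Im}\rho_{sa}=\eta\rho_{aa}.\tag{4}$$

In both settings the steady state is unique. We use two standard facts about finite-dimensional Lindblad equations [13]. The support of a stationary state is invariant under $K$ and the jump operators, and the positive and negative parts of a stationary Hermitian matrix are stationary.

Suppose that $R$ vanished on such a support. The support would then contain an eigenvector of $H$ orthogonal to $|e\rangle$ and $|s\rangle$. The $e$ component of the eigenvalue equation makes this vector orthogonal to $|g\rangle$ too. It must therefore be one of the $|j\rangle$, contradicting $\langle s|j\rangle\neq0$. Thus $R$ does not vanish on the support, and at most two jumps lead to $|g\rangle$. No two stationary states can then have orthogonal supports, which proves uniqueness.

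We shall also need two bounds for the symmetric atom at $p=0$:

$$P\le\frac{A^2}{A^2+\gamma^2},\qquad P\le\frac{A^2(\gamma+B+V)}{\gamma^2|x|}.\tag{5}$$

The first follows from $\gamma P=A\,\mathrm{Im}\rho_{es}\le A\sqrt{P(1-P)}$. The second follows from Eq. (3b) and $|\rho_{gs}|,|\rho_{ea}|\le\sqrt P\le A/\gamma$.

## III. Steady state populations

### A. Exact solution for the symmetric atom

For $x\ne0$ introduce real variables by

$$\rho_{gs}=c+ixt_1,\quad \rho_{ea}=d+ixt_2,\quad \rho_{es}=xt_3+i\beta,\quad \rho_{ga}=xt_4+i\mu .$$

The imaginary parts of Eqs. (3a) and (3c) give $\mathrm{Re}\rho_{ge}=-Axt_1/\kappa$ and $\mathrm{Re}\rho_{sa}=Axt_2/(2\gamma)$. The imaginary parts of (3b) and (3f) and the real parts of (3d) and (3e) give

$$\begin{aligned}
\beta&=Bt_1-Vt_2-(\kappa+\Gamma)t_3, & c&=(\Gamma+A^2/\kappa)t_1+Bt_3-Vt_4,\\
\mu&=Bt_2-Vt_1-\eta t_4, & d&=[\kappa+\eta+A^2/(2\gamma)]t_2+Bt_4-Vt_3 .
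\end{aligned}\tag{6}$$

The real parts of (3a)–(3c), with Eq. (4), determine the populations:

$$\begin{aligned}
\rho_{aa}&=\frac{AV(V\beta-\Gamma d)}{2\gamma(V^2+\Gamma\eta)}, & \rho_{ee}&=\rho_{ss}+\frac{Bc-Vd+(\kappa+\Gamma)\beta-zt_3}{A},\\
\rho_{ss}&=\frac{A\beta-\eta\rho_{aa}}{\Gamma}, & \rho_{gg}&=\Big(1+\frac{\kappa^2}{B^2}\Big)\rho_{ee}-\frac{Ac}{B}.
\end{aligned}\tag{7}$$

The three remaining equations are $\ell_1=\ell_2=\ell_3=0$, where

$$\begin{aligned}
\ell_1&=zt_1+\Gamma c-B\beta+V\mu+A\kappa\rho_{ee}/B,\\
\ell_2&=zt_2+(\kappa+\eta)d-B\mu+V\beta-A\eta\rho_{aa}/V,\\
\ell_3&=zt_4-\eta\mu-Bd+Vc .
\end{aligned}\tag{8}$$

All these quantities are explicit linear forms in $t_1,\dots,t_4$. For any such form $X$, let $[X]$ be the determinant whose rows are the coefficients of $\ell_1,\ell_2,\ell_3,X$. Cramer's rule gives

$$P=\frac{\mathcal N(z)}{\mathcal Z(z)},\qquad \mathcal N=[\rho_{ss}+\rho_{aa}],\qquad \mathcal Z=[\mathrm{Tr}\rho].\tag{9}$$

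The individual populations are $\rho_{11},\rho_{22}=P/2\pm Ax[t_2]/(2\gamma\mathcal Z)$.

The polynomial $\mathcal Z$ has no zero at $z>0$, since a zero would give a nonzero traceless stationary matrix. The value $P(0)$ follows by continuity. It is positive, because no nonzero subspace of $\mathrm{span}\{|g\rangle,|e\rangle\}$ is invariant under $K$.

The terms proportional to $z$ in the four rows of $\mathcal Z$ are nonzero multiples of $t_1-\kappa t_3/B$, $t_2$, $t_4$, and $t_3$. These are independent, so $\mathcal Z$ has degree four. The last row of $\mathcal N$ does not contain $z$, so $\mathcal N$ has degree at most three.

### B. Slow decay of the intermediate level

For $p=1$ and $\kappa\to0$ the solution is short at every $W$. Define

$$f=z-B^2,\qquad h=A^2z+V^2(z+B^2).$$

At $\kappa=\eta=0$, Eqs. (3a) and (4) make $\rho_{ge}$, $\rho_{gs}$, and $\rho_{sa}$ real. The imaginary part of (3f) lets us write $\mathrm{Im}\rho_{ga}=-V\Gamma Bk$ and $\mathrm{Im}\rho_{ea}=-V\Gamma xk$ with real $k$. The other imaginary parts then give

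$$\beta=\Gamma kf,\quad c=kB(f+V^2),\quad \mathrm{Re}\rho_{es}=kx(V^2-f),\quad \mathrm{Re}\rho_{sa}=-AVxk .$$

Eliminating $\mathrm{Re}\rho_{ga}$ between the real parts of (3e) and (3f) leaves $fd=Vk(f^2-h)$. Since $h>0$, this fixes $(k,d)\propto(f,V(f^2-h))$, even at $f=0$. The remaining equations fix all other elements, and

$$(\rho_{ss},\rho_{aa},\rho_{ee},\rho_{gg})\propto\big(A^2f^2,\;A^2h,\;E,\;E-A^2f(f+V^2)\big),$$

where $E=f^2(z+A^2+B^2+\Gamma^2-2V^2)+V^2h$. This solution is unique, so it is the limit of the steady state as $\kappa\to0$. Hence

$$P=\frac{A^2(f^2+h)}{2f^2(z+A^2+B^2+\Gamma^2-2V^2)+(A^2+2V^2)h-A^2V^2f}.\tag{10}$$

### C. Any number of nearly degenerate levels

Consider parallel dipoles, with all $w_j$ proportional to a small parameter $\epsilon$. Diagonalize $\sum_jw_j|j\rangle\langle j|$ within the excited subspace orthogonal to $|s\rangle$. This gives $N-1$ states $|a_k\rangle$ with shifts $\omega_k$ and real couplings $V_k$ to $|s\rangle$, both proportional to $\epsilon$.

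No $V_k$ vanishes, for otherwise $|a_k\rangle$ would be a bare level orthogonal to $|s\rangle$. The $\omega_k$ are distinct, since a degenerate pair would have an uncoupled combination. To include slightly imperfect interference, we let $|a_k\rangle$ decay to $|e\rangle$ at a rate $2\eta_k$, where $\eta_k=\zeta_kV_k^2$ and $\zeta_k\geq0$ is fixed.

Let $\sigma$ be the steady state of the three-level ladder $g,e,s$ alone, and define

$$\phi=x(x-\Delta+i\kappa)-B^2,\qquad \chi=A^2x-i\Gamma\phi .$$

We show that

$$P=\frac{\sigma_{ss}+\sum_k\nu_k}{1+\sum_k\nu_k}+O(\epsilon),\qquad
\nu_k=\frac{A^2(\kappa B^2\sigma_{ee}+\Gamma x^2\sigma_{ss})}{\Gamma|\phi|^2+\kappa A^2x^2+\zeta_k|\chi|^2}.\tag{11}$$

Let $K_0$, $R_0$, and $\rho_0$ be the ladder blocks of $K$, $R$, and $\rho$. Let $|u_k\rangle$ be the ladder part of $\rho|a_k\rangle$, and put $n_{kl}=\langle a_k|\rho|a_l\rangle$ and $J(\rho_0)=\Gamma\rho_{ss}|e\rangle\langle e|+\kappa\rho_{ee}|g\rangle\langle g|$. Stationarity means

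$$(K_0-x-\omega_k-i\eta_k)|u_k\rangle=\Big(V_k\rho_0-\sum_lV_ln_{lk}\Big)|s\rangle,\tag{12a}$$
$$(\omega_k-\omega_l-i\eta_k-i\eta_l)n_{kl}=V_l\langle u_k|s\rangle-V_k\langle s|u_l\rangle,\tag{12b}$$
$$K_0\rho_0-\rho_0K_0^\dagger+2iJ(\rho_0)=\sum_k\big[V_k(|u_k\rangle\langle s|-\text{H.c.})-2i\eta_kn_{kk}|e\rangle\langle e|\big].\tag{12c}$$

The determinant of $K_0-x$ is $\chi$. It is nonzero because $\mathrm{Im}(\phi\chi^*)=\Gamma|\phi|^2+\kappa A^2x^2>0$. The inverse $G=(K_0-x)^{-1}$ satisfies

$$\langle s|G=\chi^{-1}\big(AB\langle g|+Ax\langle e|+\phi\langle s|\big),\tag{13}$$

as multiplication by $K_0-x$ confirms.

Equation (12a) gives $u_k=O(\epsilon)$. Equation (12b) then gives $n_{kl}=O(\epsilon)$ for $k\ne l$, and Eq. (12c) gives $\rho_0=(\mathrm{Tr}\rho_0)\sigma+O(\epsilon^2)$. The diagonal part of (12b) is $V_k\mathrm{Im}\langle s|u_k\rangle=\eta_kn_{kk}$. Inserting (12a) and dividing by $V_k^2$, we find

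$$n_{kk}\big(\mathrm{Im}\langle s|G|s\rangle+\zeta_k\big)=(\mathrm{Tr}\rho_0)\,\mathrm{Im}\langle s|G\sigma|s\rangle+O(\epsilon).$$

The definition of $K_0$ and the stationarity of $\sigma$ imply

$$G-G^\dagger=2iGR_0G^\dagger,\qquad G\sigma-\sigma G^\dagger=2iGJ(\sigma)G^\dagger .\tag{14}$$

With Eq. (13), these give $n_{kk}=\nu_k\mathrm{Tr}\rho_0+O(\epsilon)$. Normalization proves Eq. (11).

The ladder problem is the familiar one of optical double resonance [14]. We derive its solution in the form needed here. Put $S=\kappa+\Gamma$, $y=x-\Delta$, $\theta=Sx+\Gamma y$, $\tau=Sx-\Gamma y$, and

$$q_1=\Gamma S+A^2+B^2,\qquad q_2=\Gamma S+B^2+SA^2/\kappa .$$

The ladder obeys Eqs. (3a), (3b), (3d), and (4) with $V=\eta=0$, after replacing $i\kappa$ by $\Delta+i\kappa$ in (3a) and $x$ by $y$ in (3b). Their imaginary parts express the real parts of the coherences through $\sigma_{ee}$, $\beta=\Gamma\sigma_{ss}/A$, and $m=\mathrm{Im}\sigma_{gs}$. The real parts of (3b) and (3d) become

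$$(\Gamma y^2+Sq_1)\beta-B\theta m=AS^2\sigma_{ee},\qquad (Sx^2+\Gamma q_2)m-B\theta\beta=-AS\tau\sigma_{ee}/B .$$

This system has determinant $\Gamma SD$, where

$$D=x^2y^2-2B^2xy+q_1q_2+S(S+A^2/\Gamma)x^2+\Gamma(\Gamma+A^2/\kappa)y^2 .$$

Solving it, and using the real part of (3a) with $\mathrm{Tr}\sigma=1$, gives

$$\frac{\sigma_{ss}}{\sigma_{ee}}=\frac{A^2(\Gamma y^2+Sq_2)}{\Gamma D},\tag{15}$$

$$\frac1{\sigma_{ee}}=2+\frac{\kappa^2+\Delta^2}{B^2}+\frac{\kappa A^2}{\Gamma B^2}+\frac{A^2\tau[SB^2\theta-\tau(\Gamma y^2+Sq_1)]}{\kappa\Gamma^2B^2D}.\tag{16}$$

For $\Delta=0$ the last equation simplifies to

$$\frac1{\sigma_{ee}}=2+\frac{\kappa^2}{B^2}+\frac{A^2[\Gamma(A^2+2B^2+\kappa\Gamma)z+\kappa q_1q_2]}{\Gamma B^2D}.\tag{17}$$

For comparison, the symmetric atom with $p=0$ and $W\to0$ has an empty state $|a\rangle$. Its line shape is $P=\sigma_{ss}$ with $\Gamma=\gamma$.

### D. Strong fields at fixed level separation

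For $N=2$ and parallel dipoles, Eq. (11) with $\zeta_1=0$ also holds asymptotically at any fixed $W\ne0$. The limit is that in which $A$, $B$, $\Delta$, and $x\ne0$ grow in proportion to a common scale $\Lambda\to\infty$.

To see this, take $G=(K_0-x-\omega_1)^{-1}$. Since $x\neq0$, we have $G=O(1/\Lambda)$, and Eq. (13) holds to leading order. Thus $u_1$ and the right side of (12c) are $O(1/\Lambda)$. The exact condition $\mathrm{Im}\langle s|u_1\rangle=0$ and the manipulation used in Eq. (14) give

$$n_{11}=\frac{\langle s|GJ(\rho_0)G^\dagger|s\rangle}{\langle s|GR_0G^\dagger|s\rangle}+O(1/\Lambda).$$

By Eq. (12c), every limit point of $\rho_0$ is diagonal in the dressed states of the ladder and solves their rate equations. The same is true of $\sigma$. For $x\neq0$ the three dressed states are nondegenerate and have nonzero $g$ and $e$ components, so all transition rates between them are positive. The rate equations therefore have a unique normalized solution. Hence $\rho_0-(\mathrm{Tr}\rho_0)\sigma\to0$, and the claim follows.

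## IV. Splitting of resonances

In this section the atom is symmetric, so $P$ is even in $x$. We call the line *split* if $P(x)>P(0)$ for some $x$. The splitting is *interference-induced* if the line is not split at $p=0$ with the other parameters unchanged. For $W\to0$ we have $\rho_{11}=\rho_{22}=P/2$, so the statements then apply to each level separately.

### A. General criterion

Choose the common sign of $\mathcal N$ and $\mathcal Z$ so that $\mathcal Z>0$ for $z>0$. By Eq. (9),

$$P(x)-P(0)=\frac{z\,\mathcal C(z)}{\mathcal Z(z)},\qquad \mathcal C(z)=\frac{\mathcal N(z)-P(0)\mathcal Z(z)}{z}.\tag{18}$$

Here $\mathcal C$ is a cubic with negative leading coefficient. *The line is split if and only if either $\mathcal C(0)>0$, or the quadratic $\mathcal C'$ has a positive root at which $\mathcal C>0$.* This test is exact for all $A$, $B$, $W$, $\gamma$, $\kappa$, and $p$.

### B. Threshold in strong fields

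The regime of Ref. [8] is $\Omega_1=\Omega_2=B=\Omega$, with $W\to0$ followed by $\Omega\to\infty$. Put $u=\kappa/\gamma$ and measure $z$ in units of $\Omega^2$. For $p=1$, Eqs. (15) and (17) give, with a common proportionality factor,

$$\sigma_{ee}\propto uz^2+(u^2+4)z+9u+12,\qquad \sigma_{ss}\propto2uz+(u+2)(3u+4),\qquad \sigma_{gg}+\sigma_{ee}\propto2Q_1 .$$

Equation (11) gives $\nu_1=(u\sigma_{ee}+2z\sigma_{ss})/Q_2$. The two polynomials are

$$Q_1=uz^2+(u^2+3u+4)z+(u+2)(3u+4),\qquad Q_2=z^2+(u-2)z+1 .$$

Therefore $P/(1-P)=M/(Q_1Q_2)$, with

$$M=uz^3+(3u^2+5u+4)z^2+u(2u^2+5u+7)z+(3u+4)(2u+1).\tag{19}$$

At $u=1$ this yields

$$\rho_{11}=\frac{z^3+12z^2+14z+21}{2z^4+16z^3+52z^2+2z+84},$$

which is the $p=1$ formula in Eq. (18) of Ref. [8].

At line center $P/(1-P)=(2u+1)/(u+2)$. Thus $P(x)-P(0)$ has the sign of

$$\begin{aligned}\frac{(u+2)M-(2u+1)Q_1Q_2}{z}={}&(12+47u+30u^2-4u^3-4u^4)\\&+(8+5u-11u^2-6u^3-2u^4)z\\&-(4+7u+3u^2+4u^3)z^2-u(2u+1)z^3 .\end{aligned}\tag{20}$$

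By Descartes' rule of signs, the constant term has one positive root, $u_*=2.97\ldots$, and is positive below it. For $u\ge u_*$ it is nonpositive and all the other coefficients are negative. Hence

$$\text{the line is split}\iff \kappa/\gamma<u_* .\tag{21}$$

For $p=0$, Eqs. (15) and (17) give

$$P=\frac{z+c_0}{z^2+(4+2u+2/u)z+3c_0},\qquad c_0=\frac{(1+u)(3u+2)}{u}.$$

This decreases with $z$, because $4+2u+2/u>3$. The splitting in Eq. (21) is therefore always interference-induced.

### C. Subnatural peaks of nearly unit height

For $p=1$ and $\kappa\to0$, Eq. (10) gives

$$P(\pm B)=\frac{A^2}{A^2+2V^2},\qquad P(0)=\frac{A^2(B^2+V^2)}{2[A^2(B^2+V^2)+B^2\Gamma^2+(B^2-V^2)^2]}.\tag{22}$$

At $x=\pm B$ the state $A|a\rangle-V(|e\rangle\pm|g\rangle)$ is an eigenvector of $H$ with no $|s\rangle$ component, and it traps the population. A special case is the dressed state $|m\rangle$ of Ref. [8], and the mechanism is akin to that of Ref. [11].

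The inequality $P(\pm B)>P(0)$ is equivalent to

$$A^2(B^2+V^2)+2B^2(\Gamma^2+B^2-3V^2)>0 .$$

Thus, if $W\le4\gamma/\sqrt3$, *any* two nonzero driving fields split the line once $\kappa$ is small enough.

Now let $A,B,V\to0$ in fixed ratios, and put $x=\pm B+\delta$ with $\delta=O(A^2/\Gamma)$. Then $f\simeq\pm2B\delta$ and $h\simeq B^2(A^2+2V^2)$, so Eq. (10) becomes

$$P\simeq\frac{A^2(A^2+2V^2)}{8\Gamma^2\delta^2+(A^2+2V^2)^2}.\tag{23}$$

Each peak has half-width $(A^2+2V^2)/(\sqrt8\,\Gamma)$. This is much smaller than the separation $2B$, which is itself much smaller than the natural width. The height tends to one for $V\ll A$, whereas $P(0)=O(A^2/\gamma^2)$. Without interference, Eq. (5) gives $P\le A^2/\gamma^2$ at every detuning.

### D. Splitting at every decay ratio

For $W\to0$ and to lowest order in $A$, Eqs. (11), (15), and (17) give $P\propto F_{2\gamma}+F_0$ at $p=1$ and $P\propto F_\gamma$ at $p=0$. Here

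$$F_\alpha(z)=\frac{\alpha z+(\kappa+\alpha)q}{z^2+[(\kappa+\alpha)^2+\alpha^2-2B^2]z+q^2},\qquad q=B^2+\alpha(\kappa+\alpha),$$

and

$$F_\alpha'(0)=\frac{(2\kappa+3\alpha)B^2-(\kappa+\alpha)^3}{q^3}.\tag{24}$$

The numerator of $F_\alpha'(z)$ decreases for $z\geq0$. The $p=0$ line therefore has a single peak when

$$B^2<B_0^2=\frac{(\kappa+\gamma)^3}{2\kappa+3\gamma}.$$

We show that for every $\gamma/\kappa$, some $B<B_0$ gives $F_0'(0)+F_{2\gamma}'(0)>0$. Set $\kappa=1$.

For $\gamma\ge2/3$ we have $B_0>1$, and we choose $B=1$. Then $F_0'(0)=1$, while $F'_\alpha(0)>-(1+\alpha)^3/(1+\alpha+\alpha^2)^3>-1$ for every $\alpha>0$.

For $\gamma<2/3$, evaluate the slope at $B=B_0$:

$$\frac{(2+3\gamma)B_0^6}{\gamma}\,[F_0'(0)+F_{2\gamma}'(0)]=3+6\gamma+2\gamma^2-\frac{3+18\gamma+32\gamma^2+18\gamma^3}{(1+\lambda)^3},$$

where $\lambda=2\gamma(1+2\gamma)/B_0^2$. Since $(1+2\gamma)(2+3\gamma)-2(1+\gamma)^3=\gamma-2\gamma^3>0$, we have $\lambda>4\gamma$. The last fraction is then smaller than 3, so the slope is positive. It stays positive for $B$ slightly below $B_0$.

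These conclusions persist at small nonzero $A$ and $W$. Splitting is a strict inequality between two values of $P$, so it survives small changes. At $p=0$ the steady state is unique even for $A=W=0$, so $P/A^2$ is analytic there. Its slope in $z$ stays negative on any given bounded interval, and the second bound in Eq. (5) controls the tails.

*Interference-induced splitting thus occurs for every value of $\gamma/\kappa$.* As $\gamma/\kappa\to\infty$, Eq. (24) shows that any fixed $B>\kappa/\sqrt2$ suffices. Without interference one needs $B>B_0\simeq\gamma/\sqrt3$.

### E. Partial interference

For nearly degenerate levels, Eq. (11) applies with $\zeta_1=4\gamma(1-p)/W^2$. At $x=\pm B$ it gives

$$\nu_1=\frac{A^2(\kappa\sigma_{ee}+\Gamma\sigma_{ss})}{(A^2+\Gamma\kappa)[\kappa+\zeta_1(A^2+\Gamma\kappa)]}.\tag{25}$$

The weight of the antisymmetric state is halved when $1-p=\kappa W^2/[4\gamma(A^2+\Gamma\kappa)]$. A small separation therefore demands very accurate alignment of the dipoles. A larger separation removes this requirement, as we now show.

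Work to lowest order in $A$ and then let $\kappa\to0$. The lower levels are in an equal mixture of dressed states $|\pm\rangle$ with energies $\pm B$. Let $K_u$ be the excited block of $K$, and put $G_\pm=(\pm B-K_u)^{-1}$.

At first order, Eq. (2) gives $\langle\pm|\rho|j\rangle=\tfrac A2\langle\pm|e\rangle\langle s|G_\pm^\dagger|j\rangle$. At second order, the excited block of $\rho$ is $\tfrac{A^2}4\sum_\pm G_\pm|s\rangle\langle s|G_\pm^\dagger$. Hence

$$P=\frac{A^2}{4}[T(B-x)+T(B+x)],\qquad T(\omega)=\frac{\omega^2+\eta^2+V^2}{(\omega^2-\Gamma\eta-V^2)^2+4\gamma^2\omega^2}.\tag{26}$$

Write $L(\omega)=1/(\omega^2+\gamma^2)$. At $p=0$ we have $2T(\omega)=L(\omega-V)+L(\omega+V)$. The $z$ derivative of $L(x-\delta)+L(x+\delta)$ has the sign of $4\delta^2(\delta^2+\gamma^2)-(z+\delta^2+\gamma^2)^2$. Such a pair is therefore split exactly when $3\delta^2>\gamma^2$.

For $p>1/2$ choose $B=V=\gamma\sqrt{2p-1}$. Then $T(\omega)=1/[\omega^2+(2-p)^2\gamma^2]$, and the line is split for

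$$p>5-3\sqrt2\simeq0.76 .$$

The corresponding $p=0$ line is proportional to $2L(x)+L(x-2B)+L(x+2B)$. Its Fourier transform is nonnegative, so its maximum is at $x=0$.

For arbitrary $p>0$, take $V\gg\gamma$ with $B-V$ bounded. Expanding Eq. (26) gives

$$P=\frac{A^2}{8}\big[L(x-\delta_p)+L(x+\delta_p)+O(V^{-2})\big],\qquad \delta_p=B-V+\frac{p^2\gamma^2}{2V}.$$

The error estimate also holds for the $z$ derivative, uniformly on bounded intervals. Choose $B$ so that $\gamma/\sqrt3$ lies midway between $\delta_0$ and $\delta_p$. The margin of order $1/V$ exceeds the error, so the line has a central dip with interference and a central peak without it. At $p=0$ the distant peaks near $\pm2V$ reach only about two thirds of the central height, so that line is not split.

*Every $p>0$ can thus induce splitting*, although the window of $B$ found here is narrow. The $p=0$ maxima above are nondegenerate. Analyticity and Eq. (5) therefore extend both conclusions first to small nonzero $\kappa$ and then to small nonzero $A$.

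## V. Population inversion

We now ask how large $P$ can be made by choosing the two fields, for a given Y-type atom with arbitrary $\gamma_1$, $\gamma_2$, $\kappa$, and $W\ne0$. The answer is

$$\sup P=1\iff|p|=1.\tag{27}$$

Suppose first that $|p|=1$. Changing the sign of $|2\rangle$ if necessary, we may take $p=1$. Choose

$$A=B=\sqrt r\,x,\qquad y=rx,$$

and let $x\to\infty$ at fixed $r$, as in Sec. III D. Then $\phi=i\kappa x$, and Eq. (11) gives $\nu_1=r\sigma_{ee}+\Gamma\sigma_{ss}/\kappa$ in the limit.

Next let $r\to\infty$. In Eq. (16) we have $\Delta^2/B^2=r-2+O(1/r)$, and the last term is

$$\frac{-\Gamma^3r^4-S\Gamma^2r^3+O(r^2)}{\Gamma^3r^3+\Gamma^2(\kappa+2S)r^2+O(r)}=-r+\frac{\kappa+S}{\Gamma}+O(1/r).$$

It follows that $\sigma_{ee}\to\Gamma/(\Gamma+3\kappa)$, and therefore

$$1-P\le\frac1{1+\nu_1}=\frac{\Gamma+3\kappa}{\Gamma r}+O(r^{-2}).\tag{28}$$

Complete inversion can thus be approached whatever the decay rates.

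For $|p|<1$ we use the stationarity of the purity $\mathrm{Tr}\rho^2$. This condition does not involve $H$, and its use for bounding steady states is due to Sauer, Gneiting, and Buchleitner [15]. For Eq. (2) it reads

$$\mathrm{Tr}(R\rho^2)=\rho_{ee}\mathrm{Tr}(\hat\Gamma\rho)+\kappa\rho_{ee}\rho_{gg}.$$

Let $\Gamma_\pm$ be the eigenvalues of $\hat\Gamma$ and $n_\pm$ the populations of its eigenvectors. Using $(\rho^2)_{ii}\ge\rho_{ii}^2$ and $\rho_{ee}+\rho_{gg}=1-P$, we obtain

$$\sum_\pm\Gamma_\pm\Big(n_\pm-\frac{\rho_{ee}}2\Big)^2\le\frac{\gamma_1+\gamma_2}{4}\rho_{ee}^2+\kappa\rho_{ee}(\rho_{gg}-\rho_{ee})\le\frac{2\gamma_1+2\gamma_2+\kappa}{8}(1-P)^2 .$$

By the Cauchy–Schwarz inequality, the left side is at least $\Gamma_+\Gamma_-(P-\rho_{ee})^2/(\gamma_1+\gamma_2)$. Since $\Gamma_+\Gamma_-=\gamma_1\gamma_2(1-p^2)$ and $\rho_{ee}\le1-P$,

$$\frac{P}{1-P}\le1+\sqrt{\frac{(\gamma_1+\gamma_2)(2\gamma_1+2\gamma_2+\kappa)}{8\gamma_1\gamma_2(1-p^2)}} .\tag{29}$$

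This holds for every time-independent Hamiltonian and completes the proof of Eq. (27).

The exponent of $1-p^2$ in Eq. (29) cannot be improved. Take $\gamma_1=\gamma_2=\gamma$, $0<p<1$, $W\to0$, and a polarization for which $\Omega_1=-\Omega_2$. The atom is then a ladder with upper damping constant $\eta=\gamma(1-p)$. For strong resonant fields with $A^2/B^2=\sqrt{2\eta/\kappa}$, Eqs. (15) and (17) give

$$\frac{P}{1-P}=\frac{1+\kappa/\eta}{1+2\sqrt{2\kappa/\eta}} .$$

As $p\to1$, the ratio of the bound (29) to this value tends to the constant $\sqrt{1+4\gamma/\kappa}$.

## VI. Summary

We have derived the exact line shape of the symmetric Y-type atom and reduced the question of its splitting to the sign of a cubic polynomial. An explicit formula covers any number of nearly degenerate excited levels and contains the interference line shape of Ref. [8] as a special case.

For strong equal fields the splitting has a sharp threshold at $\kappa/\gamma=2.97\ldots$. With other fields it can be induced at every decay ratio when $p=1$, and at every $p>0$ for suitable decay rates and level separation. When the intermediate level decays slowly, the peaks can be subnatural and of nearly unit height. Complete inversion can be approached precisely when the interference is maximal, and otherwise it is limited by a bound with the optimal exponent in $1-p^2$.

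All results refer to the Markovian rotating-wave model (2). We have not treated the fluorescence spectrum or the time needed to reach the steady state.
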